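\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\head}[1]{\par\medskip{\bf #1}\,\,\,}

\begin{document}

\centerline{\bf Short proofs of the differentiability theorems}
\centerline{\bf for the Minkowski question mark function.}
\vskip0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short proofs of the theorems of Dushistova, Kan and Moshchevitin on the derivative of the Minkowski function. A telescoping product and the norm of a symmetric matrix replace the search for extremal continuants.
\end{abstract}

\head{1. The Minkowski function $?(x)$.}
Start from $F_0=\{\frac01,\frac11\}$, and obtain the Stern--Brocot sequence $F_{m+1}$ from $F_m$ by inserting $\frac{p+p'}{q+q'}$ between any two neighbours $\frac pq,\frac{p'}{q'}$. The points of $F_m$ cut $[0,1]$ into $2^m$ closed {\it intervals of level $m$}. If the endpoints of such an interval have denominators $q,q'$, its length is $1/(qq')$.

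Minkowski's function $?(x)$ is the increasing homeomorphism of $[0,1]$ which takes the intervals of level $m$ to the dyadic intervals of length $2^{-m}$ (see \cite{MI,SA}). When we say that $?'(x)$ exists, we allow the value $+\infty$. The only values that occur are $0$ and $+\infty$ \cite{PVB}.

\head{2. Notation and parameters.}
Throughout, $x=[a_1,a_2,\dots]=1/(a_1+1/(a_2+\cdots))$ is an irrational number in $(0,1)$. We also call the partial quotients $a_j$ {\it digits}. The convergents are $p_t/q_t$, where $q_t$ is the continuant $\langle a_1,\dots,a_t\rangle$, and $q_0=p_{-1}=1$, $p_0=q_{-1}=0$. In a word of digits an exponent denotes repetition. For words $X,Y$ one has the standard inequalities
\begin{equation}\label{glue}
\langle X\rangle\langle Y\rangle\le\langle X,Y\rangle\le2\langle X\rangle\langle Y\rangle .
\end{equation}
Put
$$
S(t)=a_1+\dots+a_t,\qquad R_t=\frac{q_t^2}{2^{S(t)}},\qquad W_t=\frac{q_tq_{t-1}}{2^{S(t)}},
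$$
so that $R_t/(a_t+1)\le W_t\le R_t$. The constants we use are
$$
\lambda_a=\frac{a+\sqrt{a^2+4}}2,\qquad \lambda=\lambda_1,\qquad \mu_n=\frac{n+2+\sqrt{n^2+4n}}2,
$$
$$
\kappa_1=2\log_2\lambda=1.388^+,\qquad \beta=\kappa_1-1,\qquad
K=\sqrt{\frac{\beta}{\log2}}=\frac{\sqrt{2\log\lambda-\log2}}{\log 2},
$$
$$
\kappa_2=\frac{4\log\lambda_5-5\log\lambda_4}{\log\lambda_5-\log\lambda_4-\log\sqrt2}=4.401^+,\qquad
\gamma=\log\frac{2\lambda_4^2}{\lambda_5^2}=0.285^+,
$$
$$
\kappa_n=\frac{(n+1)\log\lambda-\log\mu_n}{(n-1)\log\sqrt2-\log\mu_n+2\log\lambda}\qquad(n\ge5).
$$
Finally, let
$$
\varphi_1(t)=S(t)-\kappa_1t,\qquad \varphi_2(t)=\kappa_2t-S(t),\qquad \varphi_n(t)=S(t)-\kappa_nt\quad(n\ge5).
$$
Maxima over $u\le t$ include $u=0$, where these functions vanish.

\head{3. Earlier results.}
Paradis, Viader and Bibiloni \cite{PVB} related $?'(x)$ to the mean $S(t)/t$. The exact thresholds were found by Dushistova and Moshchevitin \cite{DM}.

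\head{Theorem A.}{\it If $\limsup S(t)/t<\kappa_1$, then $?'(x)=+\infty$. If $\liminf S(t)/t>\kappa_2$, then $?'(x)=0$. Neither constant can be improved.}

\medskip
Dushistova, Kan and Moshchevitin \cite{DKM} described what happens at the thresholds. Their proof carries a word to one with an extremal continuant, by unit variations of pairs of digits and by reversals of subwords, and keeps account of every move. The bound $q_t\ll\lambda_{a_1}\cdots\lambda_{a_t}$ behind Theorem A was also derived from a rearrangement theorem, due to Kan \cite{K0}. The subject was pursued in \cite{K2,GK}, and Gayfulin \cite{G1,G2,G3} obtained optimal estimates in the problems of Theorems 2, 4 and 6 below.

\head{4. Main results.}
We prove the theorems of \cite{DKM}, numbered as in its arXiv version. Below, $\psi$ is an arbitrary increasing function tending to $+\infty$.

\head{Theorem 1.}{\it

(i) If $S(t)\le\kappa_1t+\log_2t+C$ for some $C$ and all $t\ge1$, then $?'(x)=+\infty$.

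(ii) If $\psi(1)\ge1-\kappa_1$, there is an $x$ at which $?'(x)$ does not exist, although $S(t)\le\kappa_1t+\log_2t+\psi(t)$ for all $t\ge1$.}

\head{Theorem 2.}{\it

(i) If $?'(x)=0$, then $\max_{u\le t}\varphi_1(u)\ge(\sqrt2-o(1))K\sqrt{t\log t}$ as $t\to\infty$.

(ii) There is an $x$ with $?'(x)=0$ such that, for all large $t$,
$$
\varphi_1(t)\le\sqrt8\,K\sqrt{t\log t}\left(1+\frac{2\log\log t}{\log t}\right).
$$}

\head{Theorem 3.}{\it

(i) If $S(t)\ge\kappa_2t-C$ for some $C$ and all $t\ge1$, then $?'(x)=0$.

(ii) There is an $x$ at which $?'(x)$ does not exist, although $S(t)\ge\kappa_2t-\psi(t)$ for all $t\ge1$.}

\head{Theorem 4.}{\it

(i) If $?'(x)=+\infty$, then $\max_{u\le t}\varphi_2(u)\ge\sqrt t/27$ for all large $t$.

(ii) There is an $x$ with $?'(x)=+\infty$ and $\varphi_2(t)\le2\sqrt t$ for all large $t$.}

\medskip
The examples for Theorems 2 and 4 satisfy $S(t)/t\to\kappa_1$ and $S(t)/t\to\kappa_2$ respectively. So Theorem A and Corollary 1 of \cite{DKM} follow as well.

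\head{Remark.}
The condition on $\psi(1)$ in Theorem 1 is forced by $a_1\ge1$; it is implicit in \cite{DKM}. In that paper, Theorem 2(i) has a factor smaller than $1$ in place of $\sqrt2-o(1)$, Theorem 2(ii) has $2^5\log\log t$ in place of $2\log\log t$, and Theorem 4 has $10^8$ and $200$ in place of $27$ and $2$. The factor $\sqrt2$ is optimal and is due to Gayfulin \cite{G1}. In Theorems 4 and 6 we do not aim at the best known constants.

\head{5. Results on numbers with bounded partial quotients.}
Let $E_n$ be the set of $x$ whose digits are all at most $n$. The same method gives the remaining theorems of \cite{DKM}.

\head{Theorem 5.}{\it Let $n\ge5$.

(i) If $x\in E_n$ and $S(t)\le\kappa_nt+C$ for some $C$ and all $t\ge1$, then $?'(x)=+\infty$.

(ii) If $\psi(1)\ge1-\kappa_n$, there is an $x\in E_n$ at which $?'(x)$ does not exist, although $S(t)\le\kappa_nt+\psi(t)$ for all $t\ge1$.}

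\head{Theorem 6.}{\it Let $n\ge5$.

(i) If $x\in E_n$ and $?'(x)=0$, then $\max_{u\le t}\varphi_n(u)\ge\sqrt t/(4(n+2))$ for all large $t$.

(ii) There is an $x\in E_n$ with $?'(x)=0$ and $\varphi_n(t)\le15\sqrt t$ for all large $t$.}

\head{Theorem 7.}{\it At every point of $E_4$ one has $?'(x)=+\infty$.}

\medskip
The condition on $\psi(1)$ is again necessary. In \cite{DKM}, Theorem 6 has $160(n+2)^{10}$ and $15n$ in place of $4(n+2)$ and $15$.

Theorems 1--4 and 7 rest on Lemmas 1--3. Lemma 4 is needed only for Theorems 5 and 6. Beyond Section 1 and elementary facts on continued fractions, we assume nothing from the papers cited.

\head{6. Lemma about the derivative.}
The following criterion is known. Parts 1 and 2 are due to Kesseb\"ohmer and Stratmann \cite[Section 5]{KS}. Part 3 is in \cite{G1}, where it is deduced from Lemmas 1 and 2 of \cite{DKM}. We avoid the case analysis of those lemmas by choosing the level according to the increment of the function.

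\head{Lemma 1.}{\it

1. If $?'(x)$ exists, then $2W_t\to{?'(x)}$.

2. $?'(x)=+\infty$ if and only if $W_t\to\infty$.

3. $?'(x)=0$ if and only if $R_t\to0$.}

\head{Proof.}
Let $J_m$ be the interval of level $m$ containing $x$, let $Q_m$ be the larger denominator of its endpoints, and put $\sigma_m=2^{-m}/|J_m|$. Write $m=S(t)+z-1$ with $1\le z\le a_{t+1}$. The endpoints of $J_m$ are $\frac{p_t}{q_t}$ and $\frac{zp_t+p_{t-1}}{zq_t+q_{t-1}}$, so
$$
\sigma_m=\frac{q_t(zq_t+q_{t-1})}{2^{S(t)+z-1}} .
$$
This is non-increasing in $z$, is at least $R_t$ for $z=1$, and equals $2W_{t+1}$ for $z=a_{t+1}$. If $?'(x)$ exists, then $\sigma_m\to{?'(x)}$, since $\sigma_m$ is a weighted mean of two difference quotients at $x$. This gives part 1 and both ``only if'' statements. We also have
\begin{equation}\label{sig}
\sigma_m\ge2W_{t+1},\qquad Q_m^2/2^m\le(z+1)^22^{1-z}R_t\le5R_t .
\end{equation}

Let $J'$ be an interval of level $m$ adjacent to $J_m$. Let $q$ be the denominator of their common endpoint, and $q',q''$ those of the other endpoints of $J_m,J'$ respectively. Then $|q'-q''|<q$. Indeed, $q=q'+q''$ at the level where the common endpoint first appears, and each later level adds $q$ to both $q'$ and $q''$. In particular $q''<2Q_m$. If the common endpoint is new at level $m$, then $J_m\cup J'=J_{m-1}$. Otherwise $q'<q+q''<2q''$, so $|J'|<2|J_m|$. Thus
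\begin{equation}\label{nb}
|J'|\ge\frac1{2Q_m^2},\qquad |J_m\cup J'|\le3|J_{m-1}| .
\end{equation}

For $y\ne x$ close to $x$, choose $m$ with $2^{-m-1}<|?(y)-{?(x)}|\le2^{-m}$. Then $y$ lies in $J_m$ or in an adjacent interval of level $m$. Also, the segment between $x$ and $y$ contains an interval of level $m+2$ adjacent to $J_{m+2}$. By (\ref{nb}),
$$
\frac{\sigma_{m-1}}{12}\le\frac{?(y)-{?(x)}}{y-x}\le\frac{8Q_{m+2}^2}{2^{m+2}} .
$$
Since $m\to\infty$ as $y\to x$, both ``if'' statements follow from (\ref{sig}). $\square$

\head{7. Inequalities with continuants: a product formula.}
Put
$$
y_j=[a_{j+1},a_{j+2},\dots],\qquad f_j=1+\frac{a_j-1}{\lambda+y_j},\qquad P_t=f_1\cdots f_t .
$$
As $0<y_j<1$, we have
\begin{equation}\label{f}
1+\frac{a_j-1}3\le f_j\le a_j .
\end{equation}
Lower bounds for $q_t/\lambda^t$ by products over the digits appear in \cite[Lemma 12]{DKM} and \cite{G1}. We use an identity instead. It comes from adding a coboundary, a familiar device in ergodic optimization.

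\head{Lemma 2.}{\it One has
\begin{equation}\label{id}
\lambda^tP_t=(q_t+y_tq_{t-1})\,\frac{\lambda+x}{\lambda+y_t}.
\end{equation}
Consequently $\frac12\le q_t/(\lambda^tP_t)\le2$ and, with absolute implied constants,
\begin{equation}\label{RW}
R_t\asymp2^{-\varphi_1(t)}P_t^2,\qquad W_t\asymp2^{-\varphi_1(t)}P_tP_{t-1}.
\end{equation}}

\head{Proof.}
From $y_{j-1}=1/(a_j+y_j)$ and the recurrence for $q_t$ we get, by induction,
\begin{equation}\label{cq}
q_t+y_tq_{t-1}=\prod_{j=1}^t(a_j+y_j).
\end{equation}
Since $\lambda(\lambda-1)=1$,
$$
\lambda f_j=\frac{\lambda(a_j+y_j)+1}{\lambda+y_j}=(a_j+y_j)\,\frac{\lambda+y_{j-1}}{\lambda+y_j}.
$$
Multiplying over $j\le t$ gives (\ref{id}). The right side of (\ref{id}) is at least $q_t\lambda/(\lambda+1)>q_t/2$. It is at most $2q_t$, because $\frac{1+y}{\lambda+y}\le\frac2{\lambda+1}$ on $[0,1]$. Now (\ref{RW}) follows from $\lambda^2=2^{\kappa_1}$. $\square$

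\head{8. Inequalities with continuants: matrix norms.}
The norm of a real symmetric matrix equals its spectral radius. This fact, standard in the study of joint spectral radii, gives the product bound of \cite{DM} at once. It also gives the saving needed at the threshold.

Call an index $j$ {\it marked} if $a_j\notin\{4,5\}$ or $(a_{j-1},a_j)=(4,5)$. Let $N(t)$ be the number of marked $j\le t$.

\head{Lemma 3.}{\it One has
\begin{equation}\label{up}
\log R_t\le\gamma\varphi_2(t)-N(t)/600 .
\end{equation}
If $a_{s+1},\dots,a_t$ is a concatenation of $r$ words of the form $4^i$ or $5^i$, then
\begin{equation}\label{low}
\log R_t-\gamma\varphi_2(t)\ge\log R_s-\gamma\varphi_2(s)-r/8 .
\end{equation}}

\head{Proof.}
Since $\log\lambda_a=\operatorname{arsinh}(a/2)$, the function
$$
d(a)=\gamma(\kappa_2-a)-\log(\lambda_a^2/2^a)
$$
is convex for $a>0$. The definitions of $\gamma$ and $\kappa_2$ say that $d(4)=d(5)=0$. As $d(3)=0.090^+$ and $d(6)=0.064^+$, we have $d(a)>0.06$ for every digit $a\ne4,5$.

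The number $q_t$ is the upper left entry of $M_{a_1}\cdots M_{a_t}$, where $M_a=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. This matrix is symmetric with eigenvalues $\lambda_a$ and $-1/\lambda_a$, so its Euclidean operator norm is $\lambda_a$. Further, $M_4M_5=\left(\begin{smallmatrix}21&4\\5&1\end{smallmatrix}\right)$ and $\lambda_4^2\lambda_5^2=483.82^+$, so
$$
\|M_4M_5\|^2\le21^2+4^2+5^2+1^2=483<e^{-1/600}\lambda_4^2\lambda_5^2 .
$$
Occurrences of the pair $4,5$ cannot overlap. If there are $p$ of them in $a_1,\dots,a_t$, submultiplicativity of the norm gives $q_t^2\le e^{-p/600}\prod_{j\le t}\lambda_{a_j}^2$. That is,
$$
\log R_t\le\gamma\varphi_2(t)-\sum_{j\le t}d(a_j)-\frac p{600},
$$
and (\ref{up}) follows.

By induction $\langle a^i\rangle\ge a\lambda_a^{i-1}$. For $a=4,5$ we have $2\log(\lambda_a/a)<1/8$ and $d(a)=0$. So (\ref{low}) follows from (\ref{glue}). $\square$

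\head{9. Estimates for bounded partial quotients.}
Fix $n\ge5$. The largest element of $E_n$ is $\eta=[1,n,1,n,\dots]$. It satisfies $\eta=\frac{n+\eta}{n+1+\eta}>\frac56$, whence $\eta=\mu_n-n-1$. Put
$$
\rho=1+\frac{n-1}{\lambda+\eta},\qquad \gamma_n=\log2-\frac{2\log\rho}{n-1}.
$$
Formula (\ref{id}) with $x=\eta$ and $t=2$ gives $\lambda^2\rho=\mu_n$. The definition of $\kappa_n$ therefore says that
\begin{equation}\label{kn}
\lambda^2/2=e^{\gamma_n(\kappa_n-1)},\qquad \mu_n^2/2^{n+1}=e^{\gamma_n(2\kappa_n-n-1)}.
\end{equation}
Since $\eta$ increases with $n$ and $s^{-1}\log(1+cs)$ decreases in $s$ for $c>0$, the numbers $\gamma_n$ increase, starting from $\gamma_5=\log(2/\lambda)$. Hence
$$
0.21<\gamma_n<0.7,\qquad 1.38<\kappa_n<2.3 .
$$
Call $j$ {\it exceptional} if $a_j>1$ and $(a_j,a_{j+1},a_{j+2})\ne(n,1,n)$. Let $N_n(t)$ be the number of exceptional $j\le t$.

\head{Lemma 4.}{\it For $x\in E_n$ one has
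\begin{equation}\label{lown}
\log R_t\ge-\gamma_n\varphi_n(t)+\frac{N_n(t)}{5(n+2)^2}-\log4 .
\end{equation}
If $a_{s+1},\dots,a_t$ is a concatenation of $r$ words of the form $1^i$ or $(1,n)^i$, then
\begin{equation}\label{upn}
\log R_t+\gamma_n\varphi_n(t)\le\log R_s+\gamma_n\varphi_n(s)+r\log4 .
\end{equation}}

\head{Proof.}
By Lemma 2 and (\ref{kn}),
$$
\log R_t\ge-\gamma_n\varphi_n(t)+\sum_{j\le t}e_j-\log4,\qquad e_j=2\log f_j-\frac{2(a_j-1)}{n-1}\log\rho .
$$
As $y_j\le\eta$, we have $e_j\ge G(a_j-1)$, where $G(v)=2\log(1+\frac v{\lambda+\eta})-\frac{2v}{n-1}\log\rho$. This function vanishes at $0$ and $n-1$, and $G''\le-2/(n+2)^2$ between them. So
$$
e_j\ge\frac{(a_j-1)(n-a_j)}{(n+2)^2}.
$$
It remains to consider an exceptional $j$ with $a_j=n$. Then $y_j\le\frac n{n+1}$, so $\eta-y_j\ge\frac{\eta}{(n+1)(n+1+\eta)}>\frac5{6(n+2)^2}$, and
$$
e_j=2\int_{y_j}^\eta\Bigl(\frac1{\lambda+y}-\frac1{\lambda+y+n-1}\Bigr)dy\ge2\Bigl(\frac13-\frac15\Bigr)(\eta-y_j)>\frac1{5(n+2)^2}.
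$$
This proves (\ref{lown}). Formula (\ref{cq}), applied to $[1,1,\dots]$ and to $\eta$, gives $\langle1^i\rangle\le\lambda^i$ and $\langle(1,n)^i\rangle\le\mu_n^i$. Now (\ref{upn}) follows from (\ref{glue}) and (\ref{kn}). $\square$

\head{10. Proofs of theorems.}
We use Lemma 1 throughout. The examples are built from the same kinds of blocks as in \cite{DKM}, with the lengths fixed by stopping rules.

\head{10.1. Proof of Theorem 1 (i).}
We show that $W_t\to\infty$. If $a_j=1$ for all large $j$, then $\varphi_1(t)\to-\infty$ and (\ref{RW}) applies. Otherwise $P_{t-1}\to\infty$ by (\ref{f}), and it suffices to bound $2^{-\varphi_1(t)}P_t$ away from zero. This quantity is at least $1$ when $\varphi_1(t)\le0$. When $\varphi_1(t)>0$, (\ref{f}) gives
$$
P_t\ge1+\frac{S(t)-t}3>\frac{\beta t}3,
$$
while $2^{\varphi_1(t)}\le2^Ct$ by hypothesis. $\square$

\head{10.2. Proof of Theorem 1 (ii).}
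Replacing $\psi(t)$ by $\min(\psi(t),t)$, we may assume that $B(t)=\kappa_1t+\log_2t+\psi(t)\le4t$. Since $B(1)\ge1$ and $B(t+1)\ge B(t)+1$, appending a digit $1$ never violates the requirement $S\le B$.

Let a word $A$ meeting this requirement be already chosen; at first $A$ is empty. Append ones up to position $t-1$, and then the digit $a_t=\lfloor B(t)\rfloor-S(t-1)\ge1$. If $t\to\infty$ with $A$ fixed, then (\ref{f}) and (\ref{RW}) give
$$
W_{t-1}\gg2^{-\varphi_1(t-1)}\to\infty,\qquad W_t\ll_A\frac{a_t}{t\,2^{\psi(t)}}\to0 .
$$
Fix $t$ with $W_{t-1}>2$ and $W_t<1$, and repeat. For the resulting $x$ the sequence $W_t$ has no limit, so $?'(x)$ does not exist. $\square$

\head{10.3. Proof of Theorem 2 (i).}
As in \cite{G1}, the point is that earlier large digits leave less room for later ones. Here a single summation expresses this. Put
$$
b_u=a_u-1,\qquad h(b)=2\log_2(1+b/3),\qquad H_u=h(b_1)+\dots+h(b_u).
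$$
Since $R_u$ is bounded, (\ref{f}) and (\ref{RW}) give a constant $C$ with $H_u\le\varphi_1(u)+C$ for all $u\ge0$. Let $D=\max_{u\le t}\varphi_1(u)+C+1$. Then $H_t\le D$, and for $1\le u\le t$
$$
b_u=\varphi_1(u)-\varphi_1(u-1)+\beta\le D-H_{u-1}.
$$
Multiply by $h(b_u)=H_u-H_{u-1}$ and sum:
\begin{equation}\label{sum}
\sum_{u\le t}b_uh(b_u)\le DH_t-\frac{H_t^2}2+\frac12\sum_{u\le t}h(b_u)^2\le\frac{D^2+Dh(D)}2 .
\end{equation}
We may assume $D\le\sqrt t\log t$, as otherwise the claim holds for this $t$. Then $Dh(D)=o(t)$.

We have $\sum_{u\le t}b_u=\beta t+\varphi_1(t)\ge\beta t-C$. At most $2D$ terms are non-zero, because $h(1)>1/2$. So the terms not exceeding $L=\sqrt t/\log^2t$ contribute $o(t)$ to this sum. For the other terms $h(b_u)\ge h(L)\sim\log_2t$. Hence (\ref{sum}) yields
$$
D^2\ge(2-o(1))\,\beta t\log_2t=(2-o(1))K^2t\log t.\qquad\square
$$

\head{10.4. Proof of Theorem 2 (ii).}
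Put
$$
c_k=9+\lceil2k\log_2k\rceil,\qquad T_k=k+2\log_2(c_1\cdots c_k),\qquad T_0=0 .
$$
Let the $k$-th block of $x$ be the digit $c_k$, followed by as many ones as the condition $\varphi_1\ge T_k$ allows. This makes sense, because the digit $c_k\ge9$ raises $\varphi_1$ by $c_k-\kappa_1\ge1+2\log_2c_k=T_k-T_{k-1}$, and each $1$ lowers it by $\beta$. The block ends with $\varphi_1<T_k+\beta$. So for $t$ in the $k$-th block
$$
T_k\le\varphi_1(t)\le T_{k-1}+c_k .
$$
By (\ref{f}) and (\ref{RW}), $R_t\ll2^{-T_k}(c_1\cdots c_k)^2=2^{-k}$. Hence $?'(x)=0$.

With $\ell=\log_2k$ we have
$$
\varphi_1(t)\le4k\ell+2k\log_2\ell+O(k),\qquad
\beta t=\sum_{j\le k}(c_j-1)-\varphi_1(t)=k^2\ell+O(k^2).
$$
Thus $\log_2t\sim2\ell$, and $\log_2t\ge2\ell$ for large $k$. It follows that $\sqrt8K\sqrt{t\log t}=\sqrt{8\beta t\log_2t}\ge4k\ell-O(k)$, and so
$$
\frac{\varphi_1(t)}{\sqrt8K\sqrt{t\log t}}\le1+\frac{\log_2\ell+O(1)}{2\ell}=1+(1+o(1))\frac{\log\log t}{\log t}.\qquad\square
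$$

\head{10.5. Proof of Theorem 3 (i).}
We have $\varphi_2\le C$. If $N(t)\to\infty$, then $R_t\to0$ by (\ref{up}). Otherwise, from some point on, all digits are $4$ or $5$ and no $4$ is followed by a $5$. The digits are then eventually constant. They cannot end in fours, since $\varphi_2\le C$. So they end in fives, $\varphi_2(t)\to-\infty$, and again $R_t\to0$ by (\ref{up}). $\square$

\head{10.6. Proof of Theorem 3 (ii).}
Start with a digit $a_1\ge\kappa_2-\psi(1)$. Let a word $A$ along which $\varphi_2\le\psi$ be already chosen. By Lemma 3 there is a $c>0$, depending only on $A$, such that along every continuation $5^i4^j$ of $A$
$$
\gamma\varphi_2(t)-c\le\log W_t\le\gamma\varphi_2(t).
$$
Put $L=(c+1)/\gamma$. Append fives until $\varphi_2(t)<0$ and $\psi(t)>L+1$; at this point $W_t<1$. Then append fours until $\varphi_2(t)\ge L$; at this point $W_t\ge e$. The inequality $\varphi_2\le\psi$ is preserved, since a five lowers $\varphi_2$ and a four raises it by less than $1$. Repeating this step gives an $x$ for which $W_t$ has no limit. $\square$

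\head{10.7. Proof of Theorem 4 (i).}
We have $R_u\ge W_u\to\infty$ and $600\gamma<172$. So (\ref{up}) gives a constant $C$ with $\varphi_2(u)\ge N(u)/172-C$ for all $u\ge0$. Let $D=\max_{u\le t}\varphi_2(u)+C$. Then $N(t)\le172D$, and the values $\varphi_2(0),\dots,\varphi_2(t)$ lie in an interval of length $D$.

Cut $a_1,\dots,a_t$ before each marked index. There are at most $N(t)+1$ pieces. Each consists of at most one digit followed by a word $5^i4^j$. Here $(5-\kappa_2)i\le D$ and $(\kappa_2-4)j\le D$, so $i+j\le4.2D$. Therefore
$$
t\le(172D+1)(4.2D+1).
$$
It remains to note that $172\cdot4.2<27^2$. $\square$

\head{10.8. Proof of Theorem 4 (ii).}
At step $k=1,2,\dots$ append fours until $\varphi_2\ge2k$, and then fives until $\varphi_2\le k$. For $t$ in step $k$ we have $k-2<\varphi_2(t)<2k+1$. By (\ref{low}) with $s=0$ and $r\le2k$,
$$
\log R_t\ge\gamma(k-2)-k/4\to\infty .
$$
As $W_t\ge R_t/6$, we get $?'(x)=+\infty$. Step $k$ has at least $\frac k{\kappa_2-4}+\frac k{5-\kappa_2}>4k$ digits. So for $t$ in step $k$ we have $t\ge2k(k-1)$, and $\varphi_2(t)<2k+1\le2\sqrt t$ when $t$ is large. $\square$

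\head{10.9. Proof of Theorem 5.}
(i) On $E_n$ we have $W_t\ge R_t/(n+1)$. By (\ref{lown}) it suffices to show that $N_n(t)\to\infty$ or $\varphi_n(t)\to-\infty$. If $N_n$ is bounded, the digits end in $n,1,n,1,\dots$ or in $1,1,\dots$. The first is excluded by $\varphi_n\le C$, since $\kappa_n<(n+1)/2$. The second gives $\varphi_n(t)\to-\infty$.

(ii) Start with $a_1=1$, and let a word $A$ along which $\varphi_n\le\psi$ be already chosen. By Lemma 4, $|\log W_t+\gamma_n\varphi_n(t)|\le c$ along every continuation $1^i(1,n)^j$, with $c=c(A,n)$. Put $L=(c+1)/\gamma_n$. Append ones until $\varphi_n(t)\le-L$ and $\psi(t)\ge L+n$; then $W_t\ge e$. Next append pairs $1,n$ until $\varphi_n(t)\ge L$; then $W_t\le1/e$. A pair raises $\varphi_n$ by less than $n$, so $\varphi_n\le\psi$ is preserved. Repeating this step gives an $x$ for which $W_t$ has no limit. $\square$

\head{10.10. Proof of Theorem 6.}
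(i) Since $R_u$ is bounded, (\ref{lown}) gives a constant $C$ with $\varphi_n(u)\ge N_n(u)/(3.5(n+2)^2)-C$ for all $u\ge0$. Let $D=\max_{u\le t}\varphi_n(u)+C$. Cut $a_1,\dots,a_t$ after each exceptional index. Each piece is a word $1^i(n,1)^j$ followed by at most one digit. As in 10.7, $(\kappa_n-1)i\le D$ and $(n+1-2\kappa_n)j\le D$, so $i+2j\le4.1D$. Thus
$$
t\le(3.5(n+2)^2D+1)(4.1D+1),
$$
and the claim follows because $3.5\cdot4.1<4^2$.

(ii) At step $k$ append pairs $1,n$ until $\varphi_n\ge20k$, and then ones until $\varphi_n\le14k$. For $t$ in step $k$ we have $14k-17<\varphi_n(t)<20k+n$, and (\ref{upn}) applies with $s=0$ and $r\le2k$. As $14\gamma_n>2\log4$, we get $R_t\to0$. Step $k$ has at least $6k/(\kappa_n-1)>4k$ digits. So $t\ge2k(k-1)$, and $\varphi_n(t)\le15\sqrt t$ when $t$ is large. $\square$

\head{10.11. Proof of Theorem 7.}
By Lemma 2, $\sqrt{R_t}\ge\frac12g_1\cdots g_t$, where $g_j=\lambda f_j2^{-a_j/2}$. On $E_4$ we have $y_j<5/6$, which gives
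$$
g_j>1.13\ \text{ if }a_j\le2,\qquad g_j>1.03\ \text{ if }a_j=3,\qquad g_j>0.89\ \text{ if }a_j=4 .
$$
If $a_j=4$ and $a_{j+1}\ge3$, then $y_j<1/3$ and $g_j>1.02$. If $a_j=4$ and $a_{j+1}\le2$, then $g_jg_{j+1}>1.005$. So, apart from possibly its last factor, $g_1\cdots g_t$ splits into groups of one or two factors, each with product greater than $1.005$. Hence $W_t\ge R_t/5\to\infty$. $\square$

\end{document}
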